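\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Kawamata--Miyaoka type inequality]{The Kawamata--Miyaoka type inequality via the Hodge index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of H.~Liu's theorem that $4\,\hat c_2(X)-c_1(X)^2$ is non-negative on products of nef divisors when $X$ is a $\mathbb Q$-factorial canonical weak Fano variety, including the strict inequality in the Fano case. The main step is one application of the Hodge index theorem to the diagonal in the graph of a foliation. No assumption on the Fano index is needed.
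\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a normal projective variety of dimension $n$. One calls $X$ \emph{weak Fano} when $-K_X$ is nef and big, and \emph{Fano} when $-K_X$ is ample. Many explicit bounds on the degrees and indices of such varieties come from a \emph{Kawamata--Miyaoka type inequality}, which bounds $c_1(X)^n$ by a multiple of $\hat c_2(X)\cdot c_1(X)^{n-2}$. Here $\hat c_2$ denotes the generalized second Chern class.

An inequality of this kind for terminal weak Fano varieties was found in \cite{IJL25}. For canonical singularities, the constant $4$ was reached in \cite{LL25,JLL25} in Picard number one, and by H.~Liu \cite[Theorem 1.1]{Liu25} in any Picard number when the $\mathbb Q$-Fano index is at least $3$. The purpose of this paper is to give a simpler proof of Liu's theorem. The index plays no role in it, so we omit that hypothesis.

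\begin{thm}\label{thm.main}
Let $X$ be a weak Fano variety of dimension $n\geq 2$ with $\mathbb Q$-factorial canonical singularities, and let $D_1,\dots,D_{n-2}$ be nef divisors on $X$. Then
\[
\left(4\,\hat c_2(X)-c_1(X)^2\right)\cdot D_1\cdots D_{n-2}\geq 0 .
\]
The inequality is strict when $-K_X$ and all the $D_i$ are ample.
\end{thm}

The choice $D_i=-K_X$ gives the form used in \cite[\S\,4]{Liu25} to study Gorenstein Fano $3$-folds.

\begin{cor}
For $X$ as above, $c_1(X)^n\leq 4\,\hat c_2(X)\cdot c_1(X)^{n-2}$, and equality cannot occur when $X$ is Fano.
\end{cor}

For the non-strict inequality, the index hypothesis has already been removed in \cite{Liu26}. That paper also covers $\epsilon$-lc varieties with nef anti-canonical divisor, which we do not treat. Our contribution is the proof.

\subsection{Comparison with earlier proofs}

Like the earlier authors, we start from Miyaoka's method \cite{Miy87}. It reduces the inequality to two bounds on the Harder--Narasimhan slopes of $\mathcal T_X$: they should be non-negative, and at most half the degree of $\mathcal T_X$.

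The upper bound is the main issue, and it concerns a rank one foliation $\mathcal L$ by rational curves. In \cite{Liu25}, the index hypothesis yields a horizontal exceptional divisor on the family of leaves. A log canonical boundary is built from it, and Druel's theorem \cite[Proposition 4.1]{Dru17}, which rests on the weak positivity of direct images, shows that $-K_X+2K_{\mathcal L}$ is pseudoeffective. The proof in \cite{Liu26} keeps this argument and adds a second one for the case where no such divisor exists. We replace both by the computation of three intersection numbers (Proposition~\ref{prop.rankone}).

The lower bound is quoted in \cite{Liu25} from \cite[Proposition 3.6]{LL25}. That result depends on Ou's generic nefness theorem \cite{Ou23}, hence on Druel's theorem again, as well as on the rational connectedness of weak Fano varieties and the extension theorem for reflexive forms. We could quote it too, but the case we need follows directly from Kawamata--Viehweg vanishing (Proposition~\ref{prop.positive}). Finally, our proof of strictness does not use the structure theorem for projectively flat klt varieties \cite{GKP21}.

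Besides textbook results, we therefore quote only the Chern class inequalities of \S\,\ref{sub.chern} and the algebraicity criterion of Theorem~\ref{thm.alg}. The earlier proofs use both.

Several of the tools are borrowed. The graph of a foliation comes from \cite{Bos01,BM16}, and we normalize it as in \cite[\S\,4.2]{KST07}. Applying the Hodge index theorem to a diagonal is the classical route to the Castelnuovo--Severi inequality; for fiber squares of families of curves, compare \cite{Zha10}. Deriving positivity of direct images from a vanishing theorem is an idea of Koll\'ar \cite{Kol86}. The canonical extension \cite{GKP22}, which we need only for strictness on surfaces, was applied to Kawamata--Miyaoka type inequalities in \cite{Liu26}.

\section{Preliminaries}

All varieties are complex, and our terminology is that of \cite{KM98}. We use the Hodge index theorem in the following form. If $N,N_1,\dots,N_{k-2}$ are nef divisors on a projective variety of dimension $k$ and $\Theta=N_1\cdots N_{k-2}$, then every $\mathbb Q$-Cartier divisor $A$ satisfies
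\begin{equation}\label{eq.hodge}
(A^2\cdot\Theta)(N^2\cdot\Theta)\leq (A\cdot N\cdot\Theta)^2 .
\end{equation}

\subsection{Degrees and slopes}\label{sub.setup}

From now on, $X$ is as in Theorem~\ref{thm.main} and $D_1,\dots,D_{n-2}$ are \emph{ample}. Put
\[
H=-K_X,\qquad D=D_1\cdots D_{n-2},\qquad h=H^2\cdot D>0 .
\]
The \emph{degree} of a torsion-free sheaf $\mathcal E$ is $\deg\mathcal E=c_1(\mathcal E)\cdot H\cdot D$, so that $\deg\mathcal T_X=h$. Slopes, semistability and Harder--Narasimhan filtrations always refer to this degree. The curve class $H\cdot D$ is movable, being a product of nef classes.

\subsection{Generalized Chern classes}\label{sub.chern}

For a reflexive sheaf $\mathcal E$, the class $\hat c_2(\mathcal E)$ is a multilinear form in $n-2$ divisor classes \cite[\S\,3.7]{GKPT19}, and $\hat c_2(X)=\hat c_2(\mathcal T_X)$. Let $\mathcal G_i$ be the reflexive hulls of the Harder--Narasimhan quotients of $\mathcal E$, with ranks $r_i$ and slopes $\mu_1>\mu_2>\cdots$. We need two standard inequalities:
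\begin{align}
\left(2\hat c_2(\mathcal E)-c_1(\mathcal E)^2\right)\cdot D&\geq\sum_i\left(2\hat c_2(\mathcal G_i)-c_1(\mathcal G_i)^2\right)\cdot D,\label{eq.add}\\
\left(2\hat c_2(\mathcal G_i)-c_1(\mathcal G_i)^2\right)\cdot D&\geq-\frac1{r_i}\,c_1(\mathcal G_i)^2\cdot D.\label{eq.BG}
\end{align}
The first describes the behavior of $\hat c_2$ in exact sequences (\cite[Lemma 2.3]{Kaw92}, \cite[Theorem 3.13]{GKPT19}). The second is the $\mathbb Q$-Bogomolov--Gieseker inequality \cite[Lemma 6.5]{KMM94}. See \cite[\S\,3.1]{JLL25} for both in the present setting.

By \eqref{eq.hodge} we have $c_1(\mathcal G_i)^2\cdot D\leq(r_i\mu_i)^2/h$. If $c_1(\mathcal E)=H$, then \eqref{eq.add} and \eqref{eq.BG} therefore give $2\hat c_2(\mathcal E)\cdot D\geq h-\frac1h\sum r_i\mu_i^2$. Since $\sum r_i\mu_i=h$, this reads
\begin{equation}\label{eq.miyaoka}
4\,\hat c_2(\mathcal E)\cdot D-h\;\geq\;\frac1h\sum_i r_i\,\mu_i\,(h-2\mu_i).
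\end{equation}

\subsection{Foliations and their graphs}\label{sub.graph}

A \emph{foliation} is a saturated subsheaf of $\mathcal T_X$ that is stable under the Lie bracket. It is \emph{algebraically integrable} when its general leaf is open in its Zariski closure. The following criterion of Bogomolov--McQuillan and Campana--P\u aun holds for any movable class on a normal $\mathbb Q$-factorial projective variety. We use its last assertion only in rank one.

\begin{thm}[{\cite[Theorem 1.1]{CP19}, \cite[Proposition 2.2]{Ou23}}]\label{thm.alg}
Let $0\neq\mathcal F\subsetneq\mathcal T_X$ be saturated, with $\mu_{\min}(\mathcal F)>0$ and $2\mu_{\min}(\mathcal F)>\mu_{\max}(\mathcal T_X/\mathcal F)$. Then $\mathcal F$ is an algebraically integrable foliation, and the closure of its general leaf is rationally connected.
\end{thm}

Let $\mathcal F$ be an algebraically integrable foliation of rank $r$, where $0<r<n$. Resolving its family of leaves \cite[Lemma 3.2]{AD13}, we obtain a resolution $\pi\colon U\to X$ and a fibration $f\colon U\to T$ whose general fiber $F$ maps birationally onto the closure of a leaf. We keep the names $H$ and $D_i$ for their pullbacks to $U$. As $X$ is canonical,
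\begin{equation}\label{eq.canonical}
K_U+H\sim_{\mathbb Q}E,\qquad E\geq0\ \text{ and $\pi$-exceptional.}
\end{equation}
Let $X_0\subset X$ be the open set where $X$ is smooth, $\mathcal T_X/\mathcal F$ is locally free and $\pi^{-1}$ is defined. Its complement has codimension at least $2$. We also regard $X_0$ as an open subset of $U$.

Choose a smooth dense open set $T_1\subset T$ over which $f$ is smooth, and put $U_1=f^{-1}(T_1)$. The \emph{graph} of $\mathcal F$ is the closure $G$ of $U_1\times_{T_1}U_1$ in $U\times U$. It is irreducible of dimension $n+r$. Let $W$ be a projective resolution of the normalization of $G$ that does not change the smooth locus of the normalization, and let
\[
p_1,p_2\colon W\to U
\]
be the two projections. For $u\in U_1$, the map $p_2$ identifies $p_1^{-1}(u)$ with the fiber of $f$ through $u$. In particular, $p_1$ has connected fibers.

\begin{lem}\label{lem.diagonal}
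The diagonal of $X_0$ lifts to a section $\sigma\colon X_0\to W$ of $p_1$ whose normal bundle is $\mathcal F|_{X_0}$.
\end{lem}

\begin{proof}
By the Frobenius theorem, $X_0$ is covered by polydiscs $P$ with coordinates $(t,z)\in\mathbb C^{n-r}\times\mathbb C^r$ in which $\mathcal F$ is spanned by the $\partial/\partial z_j$. On $P$ the map $f$ depends only on $t$, so $G$ contains the manifold
\[
\Lambda=\{((t,z),(t,z'))\}\subset P\times P .
\]
As $\dim\Lambda=\dim G$, it is a smooth analytic branch of $G$. Hence it lifts to an open subset of the normalization, and so of $W$. The resulting local lifts of the diagonal agree over the dense set $U_1$, so they glue to a section $\sigma$. Its normal bundle is $\sigma^*\ker(dp_1)$. In the chart $\Lambda$ this is spanned by the $\partial/\partial z'_j$, so $dp_2$ maps it isomorphically onto $\mathcal F|_{X_0}$.
\end{proof}

\section{Kawamata--Miyaoka type inequality}

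In view of \eqref{eq.miyaoka}, we want to place the slopes of $\mathcal T_X$ between $0$ and $h/2$. The next two propositions do this, and both use the notation of \S\,\ref{sub.graph}. The first is the main step.

\begin{prop}\label{prop.rankone}
Let $\mathcal F$ be an algebraically integrable foliation of rank one on $X$. Then
\[
(H\cdot F)\deg\mathcal F\leq h .
\]
If the general leaf is rational, then $\deg\mathcal F\leq h/2$.
\end{prop}

\begin{proof}
Here $\dim W=n+1$, and the closure $\Gamma$ of $\sigma(X_0)$ is a divisor on $W$. Put
\[
N=p_1^*H,\qquad\Theta=p_2^*H\cdot p_1^*D_1\cdots p_1^*D_{n-2}.
\]
The maps $\pi p_1$ and $\pi p_2$ restrict to the same birational morphism $\Gamma\to X$. By Lemma~\ref{lem.diagonal}, it pushes the class $\Gamma|_\Gamma$ forward to $c_1(\mathcal F)$, since a Weil divisor class on $X$ is determined by its restriction to $X_0$. The projection formula, for $\Gamma\to X$ and for $p_1$, gives
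\[
\Gamma^2\cdot\Theta=\deg\mathcal F,\qquad\Gamma\cdot N\cdot\Theta=h,\qquad N^2\cdot\Theta=h\,(H\cdot F).
\]
So \eqref{eq.hodge} says that $h\,(H\cdot F)\deg\mathcal F\leq h^2$, which is the first claim. If $F\cong\mathbb P^1$, then $H\cdot F=2+E\cdot F\geq2$ by \eqref{eq.canonical}, and the second claim follows.
\end{proof}

\begin{rem}
For a ruling of $\mathbb P^1\times\mathbb P^1$ we have $\deg\mathcal F=h/2$, while $-K_X+2K_{\mathcal F}$ is not pseudoeffective. Thus the pseudoeffectivity proved in \cite[Proposition 3.1]{Liu25} does require an extra hypothesis, although the degree bound does not. For Fano manifolds with $-K_X\sim2A$ and leaves of $A$-degree one, the degree bound with $D_i=H$ is due to J.~Liu \cite[Proposition 3.4]{Liu25}.
\end{rem}

The second proposition is a form of the generic ampleness of $\mathcal T_X$ (cf. \cite{Ou23} and \cite[Proposition 3.6]{LL25}).

\begin{prop}\label{prop.positive}
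Let $0\neq\mathcal F\subsetneq\mathcal T_X$ be an algebraically integrable foliation. Then $\deg\mathcal F<h$.
\end{prop}

\begin{proof}
By the basepoint-free theorem, $H$ is semiample. For $m$ large and divisible, general members of $|mH|,|mD_1|,\dots,|mD_{n-2}|$ cut out a smooth irreducible curve $C\subset X_0$. Then $Z=p_1^{-1}(C)$ is connected, and it is smooth by Bertini's theorem. The fibration $g\colon Z\to C$ has general fiber $F$, and it has a section $\Sigma=\sigma(C)$ with normal bundle $\mathcal F|_C$.

The curve $C$ passes through two general points of $X$, so $f$ does not contract it. Hence $p_2|_Z$ is generically finite onto a subvariety through a general point of $U$. It follows that $M=(p_2^*H)|_Z$ is nef and big.

By \eqref{eq.canonical} and adjunction, $K_{Z/C}+M$ is $\mathbb Q$-linearly equivalent to $(p_2^*E)|_Z$ on the generic fiber of $g$. So the two differ on $Z$ by a vertical $\mathbb Q$-divisor. The divisor $(p_2^*E)|_Z$ misses $\Sigma$ because $C\subset X_0$, and exactly one component of each fiber meets $\Sigma$. Removing such components by subtracting multiples of fibers, we obtain
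\begin{equation}\label{eq.B}
K_{Z/C}+M\equiv B+\lambda F,\qquad\lambda\in\mathbb Q,
\end{equation}
where $B$ is a $\mathbb Q$-divisor whose support misses $\Sigma$ and whose horizontal part is effective. After blowing up inside this support, and replacing $B$ by its pullback plus the relative canonical divisor, we may also assume that $B$ has simple normal crossing support. Intersecting \eqref{eq.B} with $\Sigma$ gives
\[
\lambda=H\cdot C-c_1(\mathcal F)\cdot C=m^{n-1}(h-\deg\mathcal F).
\]

Suppose that $\lambda\leq0$. Then $M-\lambda F$ is nef and big, and
\[
g^*K_C+\lceil B\rceil\equiv K_Z+(M-\lambda F)+(\lceil B\rceil-B).
\]
Kawamata--Viehweg vanishing \cite[Theorem 2.64]{KM98} yields $H^1(Z,g^*K_C+\lceil B\rceil)=0$. Put $\mathcal V=g_*\mathcal O_Z(\lceil B\rceil)$. The Leray spectral sequence gives $H^1(C,\omega_C\otimes\mathcal V)=0$, so $\operatorname{Hom}(\mathcal V,\mathcal O_C)=0$ by Serre duality.

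On the other hand, $B$ misses $\Sigma$, so restriction to $\Sigma$ defines a map $\mathcal V\to\mathcal O_C$. Since the horizontal part of $B$ is effective, the constant function $1$ is a section of $\mathcal V$ at the generic point of $C$, and it restricts to $1$. So this map is non-zero, a contradiction. Hence $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Nef classes are limits of ample ones, so by multilinearity we may assume that the $D_i$ are ample, as in \S\,\ref{sub.setup}. Let
\[
0=\mathcal F_0\subsetneq\mathcal F_1\subsetneq\dots\subsetneq\mathcal F_l=\mathcal T_X
\]
be the Harder--Narasimhan filtration, with quotients of ranks $r_i$ and slopes $\mu_1>\dots>\mu_l$. As $\sum r_i\mu_i=h$, we have $\mu_1>0$. Theorem~\ref{thm.alg} applies to every $\mathcal F_k$ with $k<l$ and $\mu_k>0$.

Let $k$ be the largest index with $\mu_k>0$. Then $\deg\mathcal F_k\geq h$, so Proposition~\ref{prop.positive} forces $k=l$. Thus all the $\mu_i$ are positive. If $r_1\geq2$, then $\mu_1\leq h/r_1\leq h/2$. If $r_1=1$, then $\mathcal F_1$ is a foliation by rational curves, and $\mu_1\leq h/2$ by Proposition~\ref{prop.rankone}. Therefore $0<\mu_i\leq h/2$ for every $i$, and \eqref{eq.miyaoka} gives
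\[
4\,\hat c_2(X)\cdot D\geq h=c_1(X)^2\cdot D .
\]

Now assume that $H$ is ample and that equality holds. By \eqref{eq.miyaoka}, every $\mu_i$ equals $h/2$. So $n=2$ and $\mathcal T_X$ is semistable. Consider the canonical extension
\begin{equation}\label{eq.ext}
0\to\mathcal O_X\to\mathcal E\to\mathcal T_X\to0
\end{equation}
defined by $c_1(H)\in H^1(X,\Omega_X^1)$; see \cite[\S\,4]{GKP22}. It is locally split, so $\mathcal E$ is reflexive with $c_1(\mathcal E)=H$ and $\hat c_2(\mathcal E)=\hat c_2(X)$. It is not split, because for a general hyperplane section $C$ its class maps to $c_1(H|_C)\neq0$ in $H^1(C,\Omega_C^1)$.

The outer terms of \eqref{eq.ext} are semistable of slopes $0$ and $h/2$, so the Harder--Narasimhan slopes of $\mathcal E$ lie in $[0,h/2]$. By \eqref{eq.miyaoka} applied to $\mathcal E$, each of them is $0$ or $h/2$. Hence the maximal destabilizing subsheaf $\mathcal G\subset\mathcal E$ has rank $2$ and degree $h$. If $\mathcal G\cap\mathcal O_X\neq0$, then the image of $\mathcal G$ in $\mathcal T_X$ has rank one and degree at least $h$, which contradicts semistability. So $\mathcal G\to\mathcal T_X$ is an injection of reflexive sheaves of the same rank and degree. Since $H$ is ample, it is an isomorphism in codimension one, and hence an isomorphism. This splits \eqref{eq.ext}, a contradiction.
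\end{proof}

\begin{rem}
For $n=2$, the bound $\mu_1\leq h/2$ says that the tangent sheaf of a weak del Pezzo surface with du Val singularities is semistable with respect to $-K_X$. Chen and Lai \cite{CL26} deduced this from a classification of the surfaces whose tangent sheaf is not stable.
\end{rem}

\end{document}
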